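# On Bergman completeness of arbitrary bounded pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the boundary of every bounded pseudoconvex domain in $\mathbb C^n$ contains a pluripolar set outside which the Bergman kernel tends to infinity and the Bergman distance is complete. No regularity or symmetry is assumed. Conversely, a bounded domain with either property is a pseudoconvex domain with a closed pluripolar set removed. The main step is a version of Kellogg's theorem in several variables: the pluricomplex Green function tends to zero when its pole approaches any boundary point outside a pluripolar set.

## 0. Introduction

We study the Bergman kernel $K_D$ and the Bergman distance $b_D$ of a bounded domain $D\subset\mathbb C^n$ about whose boundary nothing is known. At a point $\zeta\in\partial D$ we consider two properties:
$$K_D(z)\to\infty\quad\text{as } z\to\zeta, \tag{$*$}$$
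$$\text{no } b_D\text{-Cauchy sequence converges to }\zeta. \tag{$**$}$$
The domain is Bergman complete exactly when $(**)$ holds at every boundary point. Two general theorems frame the subject:

– a bounded Bergman complete domain is pseudoconvex (see [Bre]);

– a bounded hyperconvex domain has both properties at every boundary point (see [Ohs], [Bło-Pfl], [Her]).

The problem of closing the gap between pseudoconvexity and completeness goes back to Kobayashi [Kob]. Jarnicki, Pflug and Zwonek [Jar-Pfl-Zwo] obtained both properties for all bounded pseudoconvex balanced domains and for many Hartogs domains, which may be far from hyperconvex. They also constructed fat plane domains where both fail. Neither property implies the other, as the Hartogs triangle and the example in [Zwo 2] show.

Other work treats Reinhardt domains [Zwo 1], plane domains [Zwo 3], capacity conditions on the complement [Chen 2] and further Hartogs domains [Chen-For-Wu]. Very recently, bounded pseudoconvex domains with continuous boundary were shown to be hyperconvex [Wang-Yang], and the hyperconvex case was made quantitative [Chen-Xio]. Each of these results restricts the dimension, the shape or the boundary. The closest result without such a restriction is due to Pflug and Zwonek [Pfl-Zwo]: if $D$ is pseudoconvex, then $\limsup_{z\to\zeta}K_D(z)=\infty$ unless the complement of $D$ is pluripolar near $\zeta$. It concerns only the upper limit and says nothing about $b_D$.

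We show that the gap between pseudoconvexity and completeness is no larger than a pluripolar set.

*Every bounded pseudoconvex domain satisfies $(*)$ and $(**)$ at all boundary points outside a pluripolar set* (Theorem 4.1).

This is a converse to Bremermann's theorem, and it leads to a characterization. *A bounded domain satisfies $(*)$, or $(**)$, outside a pluripolar set if and only if it is a bounded pseudoconvex domain minus a relatively closed pluripolar set* (Theorem 5.1).

Both statements rest on a theorem about the Green function. *In every bounded pseudoconvex domain, $g_D(\cdot,z)\to0$ in $L^1_{\rm loc}$ as the pole $z$ tends to any boundary point outside a pluripolar set* (Theorem 3.1). For $n=1$ this is Kellogg's theorem (see [Ran]) combined with the symmetry of the Green function. For $n\ge2$ the choice of variable is essential: a set of boundary points of positive Lebesgue measure may carry no plurisubharmonic barrier at all (Example 6.2). So the theorem does not follow by localizing the hyperconvex case.

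The proof has two parts. First we show that every bounded pseudoconvex domain is hyperconvex outside an open set of arbitrarily small capacity. Then we show that a non-pluripolar set of bad poles would contradict this, by gluing Green functions with the help of Lagrange polynomials at Fekete points. The passage from the Green function to the Bergman kernel is taken from [Chen 1] and [Her]. The comparison of the Green function with a relative extremal function by integration by parts is in the spirit of [Bło-Pfl] and [Her].

## 1. Definitions and known results

We write $E$ for the unit disc and $\mathbb B$ for the unit ball of $\mathbb C^n$. For a bounded domain $D$, let $L^2_h(D)$ be the space of square integrable holomorphic functions, and let
$$K_D(z)=\sup\{|f(z)|^2: f\in L^2_h(D),\ \|f\|\le1\}.$$
The Bergman metric $\beta_D$ is the Kähler metric with potential $\log K_D$, and $b_D$ is its integrated distance.

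The *Green function* $g_D(\cdot,z)$ with pole at $z$ is the supremum of all negative plurisubharmonic functions $u$ on $D$ with $u\le\log\|\cdot-z\|+O(1)$ near $z$. It is plurisubharmonic and
$$g_D(x,z)\ge\log\frac{\|x-z\|}{\operatorname{diam}D}. \tag{1.1}$$
If the domains $D_m$ increase to $D$, then $g_{D_m}$ decreases to $g_D$ (see [Kli]).

We call $\zeta\in\partial D$ *pole-regular* if $g_D(\cdot,z)\to0$ in $L^1_{\rm loc}(D)$ as $D\ni z\to\zeta$. The set of boundary points which are not pole-regular is denoted by $S(D)$.

Two facts about the Bergman kernel will be used.

**Theorem 1.1** (see [Kob]). *If $(z_\nu)$ is a $b_D$-Cauchy sequence in a bounded domain $D$, then there is $f\in L^2_h(D)$ with $\|f\|=1$ and $|f(z_\nu)|^2/K_D(z_\nu)\to1$.*

**Theorem 1.2** (see [Chen 1], [Her], [Bło]). *If $D$ is bounded and pseudoconvex, then there is a constant $C$ such that*
$$\frac{|f(z)|^2}{K_D(z)}\le C\int_{\{g_D(\cdot,z)<-1\}}|f|^2,\qquad f\in L^2_h(D),\ z\in D.$$

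The remaining tools come from pluripotential theory. We normalize $dd^c$ so that $(dd^c\log\|x\|)^n$ is the unit mass at $0$. Weak convergence of measures is tested on compactly supported continuous functions.

**Theorem 1.3** (see [Bed-Tay 1], [Bed-Tay 2]). *For locally bounded plurisubharmonic functions the following hold.*

*(a) The measure $u_0\,dd^cu_1\wedge\dots\wedge dd^cu_n$ is weakly continuous along decreasing sequences. The measure $(dd^cu)^n$ is also weakly continuous along sequences which increase almost everywhere.*

*(b) The measure $(dd^cu)^n$ does not charge pluripolar sets. The limit of a bounded increasing sequence equals its upper semicontinuous regularization outside a pluripolar set.*

*(c) The measures $(dd^c\max\{u,u'\})^n$ and $(dd^cu)^n$ agree on the set $\{u>u'\}$.*

For a bounded hyperconvex domain $\Omega$, let $\mathcal E_0(\Omega)$ be the class of bounded plurisubharmonic functions $u$ which tend to $0$ at $\partial\Omega$ and satisfy $\int_\Omega(dd^cu)^n<\infty$.

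**Theorem 1.4** (see [Ceg 1], [Ceg 2]). *The class $\mathcal E_0(\Omega)$ is a convex cone. If $u\in\mathcal E_0(\Omega)$ and $u'$ is plurisubharmonic with $u\le u'\le0$, then $u'\in\mathcal E_0(\Omega)$. For $u_0,\dots,u_n\in\mathcal E_0(\Omega)$ the integral*
$$I(u_0,\dots,u_n)=\int_\Omega(-u_0)\,dd^cu_1\wedge\dots\wedge dd^cu_n$$
*is finite and symmetric in its $n+1$ arguments.*

By symmetry we may compare the arguments one at a time. Thus in $\mathcal E_0(\Omega)$
$$u_j\le u_j'\ \text{ for all } j\quad\Longrightarrow\quad I(u_0,\dots,u_n)\ge I(u_0',\dots,u_n'). \tag{1.2}$$

**Theorem 1.5** (see [Dem]). *Let $\Omega$ be bounded and hyperconvex, $z\in\Omega$ and $t>0$. Then $\gamma=\max\{g_\Omega(\cdot,z),-t\}$ belongs to $\mathcal E_0(\Omega)$, and $(dd^c\gamma)^n$ is a probability measure supported in $\{g_\Omega(\cdot,z)=-t\}$.*

**Theorem 1.6** (see [Kli], Chapter 5). *If $S\subset\mathbb C^n$ is compact and not pluripolar, then there is $a\ge1$ such that $\sup_{\mathbb B}|P|\le e^{ak}\max_S|P|$ for every polynomial $P$ of degree at most $k$.*

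## 2. The relative extremal function

In this section and the next, $D$ is a bounded pseudoconvex domain. Fix a closed ball $B\subset D$ and hyperconvex domains $D_1\Subset D_2\Subset\cdots$ which contain $B$ and exhaust $D$. Put
$$v_m=\sup\{u\in PSH(D_m): u\le0,\ u|_B\le-1\},\qquad \mu_m=(dd^cv_m)^n.$$
The following facts are standard (see [Kli]). The function $v_m$ is continuous, belongs to $\mathcal E_0(D_m)$, satisfies $-1\le v_m<0$ and equals $-1$ on $B$. The measure $\mu_m$ is supported in $B$. Its mass is the capacity of $B$ in $D_m$, which decreases with $m$ and is at least the capacity of $B$ in a ball containing $D$.

The functions $v_m$ decrease to a plurisubharmonic function $v$ on $D$. The measures $\mu_m$ converge weakly to $\mu=(dd^cv)^n$. Hence $\mu$ is supported in $B$ and $\mu_m(B)\searrow\mu(B)>0$.

If $u\in\mathcal E_0(D_m)$ and $u\le-c<0$ on $B$, then $u\le cv_m$. So (1.2) gives
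$$\int_{D_m}(-v_m)(dd^cu)^n\ge c^n\mu(B). \tag{2.1}$$

The function $v$ need not tend to $0$ at $\partial D$. We shall prove that it does so in the sense of capacity.

**Theorem 2.1.** *There are numbers $\varepsilon_m\to0$ with the following property. Given $m$, for all sufficiently large $M$ we have*
$$\int_{\{v_M<-\eta\}\setminus\overline{D}_m}(dd^c\Psi)^n\le\frac{\varepsilon_m}{\eta^{n+1}}$$
*for every $\eta>0$ and every $\Psi\in PSH(D_M)$ with $-1\le\Psi\le0$.*

We need two lemmas. Measures on $D_m$ are extended by zero to $D$. A sequence of finite measures $\sigma_m$ on $D$ is *tight* if for each $\varepsilon>0$ there is a compact set $L\subset D$ with $\sigma_m(D\setminus L)<\varepsilon$ for all $m$. If $\sigma_m$ converges weakly to a finite measure $\sigma$, then tightness is equivalent to $\sigma_m(D)\to\sigma(D)$.

**Lemma 2.2.** *Let $h_m\in\mathcal E_0(D_m)$ decrease to $v$, and assume that $h_m\ge2v_m$. Then the sequence $(-v_m)(dd^ch_m)^n$ is tight.*

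*Proof.* For $j=0,\dots,n$ put
$$T_{m,j}=(dd^ch_m)^j\wedge(dd^cv_m)^{n-j},\qquad \sigma_{m,j}=(-v_m)T_{m,j},\qquad \tau_{m,j}=(-h_m)T_{m,j}.$$
By Theorem 1.3(a), both $\sigma_{m,j}$ and $\tau_{m,j}$ converge weakly to $(-v)\mu=\mu$. We show by induction on $j$ that $(\sigma_{m,j})_m$ is tight.

For $j=0$ all the measures are supported in $B$. Suppose that the claim holds for some $j<n$. Since $\tau_{m,j}\le2\sigma_{m,j}$, the sequence $(\tau_{m,j})_m$ is tight, and so $\tau_{m,j}(D)\to\mu(D)$. The symmetry in Theorem 1.4 gives
$$\sigma_{m,j+1}(D)=\tau_{m,j}(D).$$
Thus the masses of $\sigma_{m,j+1}$ converge to the mass of their weak limit, and $(\sigma_{m,j+1})_m$ is tight. ∎

The next lemma says that $v$ behaves like a Green potential. In the language of [Ceg 3], its least maximal plurisubharmonic majorant is zero. On a hyperconvex domain this is immediate from the boundary values of $v$, which are not available here.

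**Lemma 2.3.** *If $w\in PSH(D)$, $v\le w\le0$ and $(dd^cw)^n=0$, then $w\equiv0$.*

*Proof.* On $D_m$ define
$$q_m=\max\{w,2v_m\},\qquad h_m=\max\{v,\ v_m+\tfrac14q_m\}.$$
Both functions lie between $2v_m$ and $0$, so they belong to $\mathcal E_0(D_m)$. The sequence $q_m$ decreases to $\max\{w,2v\}=w$. The sequence $h_m$ decreases to $\max\{v,v+\frac14w\}=v$. Hence Lemma 2.2 applies to $h_m$.

By Theorem 1.3(c), the measure $(dd^cq_m)^n$ vanishes on $\{w>2v_m\}$. At every other point of $D_m$ we have $q_m=2v_m$ and
$$v\le w\le2v_m<\tfrac32v_m=v_m+\tfrac14q_m.$$
Thus $(dd^cq_m)^n$ is carried by the set $\{v_m+\frac14q_m>v\}$. On this set, again by Theorem 1.3(c),
$$(dd^ch_m)^n=\big(dd^c(v_m+\tfrac14q_m)\big)^n\ge4^{-n}(dd^cq_m)^n.$$
Therefore $(dd^cq_m)^n\le4^n(dd^ch_m)^n$ on $D_m$, and the sequence $(-v_m)(dd^cq_m)^n$ is tight. Its weak limit is $(-v)(dd^cw)^n=0$. It follows that
$$\int_{D_m}(-v_m)(dd^cq_m)^n\to0.$$

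If $w\not\equiv0$, the maximum principle gives $c\in(0,1)$ with $w\le-c$ on $B$. Then $q_m\le-c$ on $B$ for every $m$, and the last limit contradicts (2.1). ∎

*Proof of Theorem 2.1.* Let
$$w_m=\sup\{u\in PSH(D): u\le0,\ u\le v\text{ on }D\setminus\overline D_m\}.$$
The set $D\setminus\overline D_m$ is open, so the upper regularization of $w_m$ belongs to the defining family. Thus $w_m$ is plurisubharmonic, $v\le w_m\le0$, and $w_m=v$ on $D\setminus\overline D_m$. Balayage on small balls shows that $(dd^cw_m)^n=0$ in $D_m$.

The sequence $w_m$ increases. By Theorem 1.3(a), its regularized limit satisfies the hypotheses of Lemma 2.3, so it vanishes. By Theorem 1.3(b), $w_m\to0$ almost everywhere with respect to $\mu$. Hence
$$\varepsilon_m:=\frac1m+\int(-w_m)\,d\mu\longrightarrow0.$$
For fixed $m$, Theorem 1.3(a) gives $\int(-w_m)\,d\mu_M\to\int(-w_m)\,d\mu$, because all these measures are supported in $B$. So $\int(-w_m)\,d\mu_M\le\varepsilon_m$ for all large $M>m$.

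Take such an $M$, and take $\eta$ and $\Psi$ as in the statement. The functions
$$h=\max\{w_m,v_M\},\qquad \Phi=\max\{\Psi,v_M/\eta\}$$
belong to $\mathcal E_0(D_M)$. On the open set $\{v_M<-\eta\}\setminus\overline D_m$ we have $\Phi=\Psi$ and $h=v_M<-\eta$. Using (1.2) with $\Phi\ge v_M/\eta$, we obtain
$$\eta\int_{\{v_M<-\eta\}\setminus\overline D_m}(dd^c\Psi)^n\le I(h,\Phi,\dots,\Phi)\le\eta^{-n}\int(-h)\,d\mu_M\le\eta^{-n}\varepsilon_m.\qquad∎$$

Recall that the capacity $\operatorname{Cap}(A,D)$ of a Borel set $A$ is the supremum of $\int_A(dd^c\Psi)^n$ over all $\Psi\in PSH(D)$ with $-1\le\Psi\le0$.

**Corollary 2.4.** *For every $\varepsilon>0$ there is an open set $A\subset D$ with $\operatorname{Cap}(A,D)<\varepsilon$ such that $v(z)\to0$ as $z\to\partial D$, $z\in D\setminus A$.*

*Proof.* The sets $\{v_M<-\eta\}$ increase to $\{v<-\eta\}$. Letting $M\to\infty$ in Theorem 2.1 gives
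$$\operatorname{Cap}(\{v<-\eta\}\setminus\overline D_m,D)\le\varepsilon_m\eta^{-n-1}.$$
Take $A=\bigcup_{j\ge1}(\{v<-1/j\}\setminus\overline D_{m_j})$, with $m_j$ chosen so that $\sum_j j^{n+1}\varepsilon_{m_j}<\varepsilon$. ∎

## 3. The Green function

We now prove the Kellogg type theorem.

**Theorem 3.1.** *For every bounded pseudoconvex domain $D\subset\mathbb C^n$, the set $S(D)$ is pluripolar.*

*Proof.* After a dilation we may assume that $\overline D\subset\frac12\mathbb B$. We keep the notation of Section 2. For $c>0$ consider the compact set
$$S_c=\partial D\cap\overline{\{z\in D:\max\nolimits_Bg_D(\cdot,z)<-c\}}.$$

Suppose that $\zeta\in\partial D$ lies in none of the sets $S_c$. Then $\max_Bg_D(\cdot,z)\to0$ as $z\to\zeta$. By (1.1), the Green functions form a relatively compact family in $L^1_{\rm loc}(D)$. Let $u\le0$ be a plurisubharmonic limit of these functions as $z\to\zeta$. Hartogs' lemma gives $\max_Bu=0$, so $u\equiv0$. Thus $\zeta$ is pole-regular.

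Consequently $S(D)\subset\bigcup_{p\in\mathbb N}S_{1/p}$, and it suffices to prove that each $S_c$ is pluripolar. Suppose that some $S_c$ is not. Let $a$ be the constant of Theorem 1.6 for $S_c$, and put
$$\eta=\tfrac12c^n\mu(B).$$
Fix $m$. We shall prove that
$$\eta^{n+2}\le n!\,(6a)^n\varepsilon_m. \tag{3.1}$$
This is impossible for large $m$.

*Step 1. Choice of the poles.* For $k\in\mathbb N$ put $J=\binom{n+k}{n}$ and $t=3ak$. Fix $k$ so large that
$$ak>8\log2,\qquad 2\log J\le ak,\qquad t\ge c,\qquad 4e^{-t}<\operatorname{dist}(\overline D_m,\partial D). \tag{3.2}$$

Let $\zeta_1,\dots,\zeta_J\in S_c$ be Fekete points of order $k$. That is, they maximize the modulus of the Vandermonde determinant formed with the monomials of degree at most $k$. The maximum is positive because no non-zero polynomial vanishes on $S_c$. The associated Lagrange polynomials $L_1,\dots,L_J$ have degree at most $k$ and satisfy
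$$L_i(\zeta_j)=\delta_{ij},\qquad\sum_jL_j=1,\qquad |L_j|\le1\ \text{ on }S_c.$$
By Theorem 1.6 and the Cauchy estimates,
$$|L_j(x)|\le e^{ak},\qquad|L_j(x)-L_j(y)|\le2e^{ak}\|x-y\|,\qquad x,y\in\tfrac12\mathbb B. \tag{3.3}$$

Choose $z_j\in D$ with $\|z_j-\zeta_j\|<e^{-t}$ and $\max_Bg_D(\cdot,z_j)<-c$. Then choose $M$ so large that the estimate of Theorem 2.1 holds, all the $z_j$ lie in $D_M$, and
$$\max\nolimits_Bg_{D_M}(\cdot,z_j)<-c,\qquad j=1,\dots,J.$$
The last condition can be met because the open sets $\{g_{D_M}(\cdot,z_j)<-c\}$ increase with $M$ and cover $B$.

*Step 2. Each pole puts mass on $\{v_M<-\eta\}$.* Define on $D_M$
$$\gamma_j=\max\{g_{D_M}(\cdot,z_j),-t\},\qquad\nu_j=(dd^c\gamma_j)^n,\qquad U_j=\{g_{D_M}(\cdot,z_j)<1-t\}.$$
By Theorem 1.5, $\nu_j$ is a probability measure carried by the open set $U_j$. Since $\gamma_j\le-c$ on $B$, inequality (2.1) gives
$$2\eta\le\int(-v_M)\,d\nu_j\le\eta+\nu_j(\{v_M<-\eta\}).$$
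Hence
$$\nu_j(U_j\cap\{v_M<-\eta\})\ge\eta. \tag{3.4}$$

*Step 3. Gluing.* For $x\in U_j$, inequality (1.1) for $D_M$ yields
$$\|x-\zeta_j\|<e^{1-t}+e^{-t}<4e^{-t}.$$
So $U_j$ does not meet $\overline D_m$. Moreover, by (3.2) and (3.3),
$$|L_i-\delta_{ij}|\le8e^{-2ak}<\tfrac12\quad\text{on }U_j.$$
In particular, the sets $U_j$ are pairwise disjoint.

Consider the plurisubharmonic function
$$\Psi=\max_{1\le j\le J}\big(\gamma_j+2\log|L_j|\big)\quad\text{on }D_M.$$
Since $1/J\le\max_j|L_j|\le e^{ak}$ and $-t\le\gamma_j\le0$, we have
$$-4ak\le\Psi\le2ak. \tag{3.5}$$
On $U_j$, for $i\ne j$, the first inequality in (3.2) gives
$$\gamma_i+2\log|L_i|\le2\log8-4ak<-3ak-2\log2\le\gamma_j+2\log|L_j|.$$
Thus $\Psi=\gamma_j+2\log|L_j|$ on $U_j$. The function $\log|L_j|$ is pluriharmonic there, so
$$(dd^c\Psi)^n=\nu_j\quad\text{on }U_j. \tag{3.6}$$

*Step 4. Counting.* By (3.5), Theorem 2.1 applies to $(\Psi-2ak)/(6ak)$. Together with (3.4) and (3.6) it gives
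$$J\eta\le\int_{\{v_M<-\eta\}\setminus\overline D_m}(dd^c\Psi)^n\le(6ak)^n\frac{\varepsilon_m}{\eta^{n+1}}.$$
Since $J\ge k^n/n!$, we obtain (3.1). ∎

## 4. The Bergman kernel and Bergman completeness

Theorem 3.1 gives Kobayashi's condition, for all $f$ at once, outside a single pluripolar set.

**Theorem 4.1.** *Let $D\subset\mathbb C^n$ be a bounded pseudoconvex domain. At every boundary point $\zeta$ outside the pluripolar set $S(D)$ we have*
$$\lim_{z\to\zeta}\frac{|f(z)|^2}{K_D(z)}=0\qquad\text{for all }f\in L^2_h(D). \tag{4.1}$$
*In particular, $(*)$ and $(**)$ hold at every such point.*

*Proof.* Let $\zeta$ be pole-regular. For a compact set $L\subset D$, the volume of $L\cap\{g_D(\cdot,z)<-1\}$ is at most $\int_L|g_D(\cdot,z)|$, which tends to $0$ as $z\to\zeta$. Since $D$ has finite volume, the volume of $\{g_D(\cdot,z)<-1\}$ tends to $0$ as well. Now (4.1) follows from Theorem 1.2. Taking $f=1$ gives $(*)$, and Theorem 1.1 gives $(**)$. ∎

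**Remark 4.2.** Every curve in $D$ which tends to a point of $\partial D\setminus S(D)$ has infinite Bergman length. A pluripolar set has Hausdorff dimension at most $2n-2$. Hence, from any point of $D$, almost every ray has infinite Bergman length before it first meets $\partial D$.

**Remark 4.3.** Theorem 4.1 contains the theorem of Pflug and Zwonek quoted in the Introduction. Suppose that $K_D$ is bounded on $U\cap D$, where $U$ is a ball around a boundary point. Then $U\cap\partial D\subset S(D)$. A closed pluripolar set does not disconnect $U$, so $U\setminus D=U\cap\partial D$ is pluripolar.

For Hartogs domains the exceptional set is controlled by the base alone.

**Corollary 4.4.** *Let $G_D\subset D\times\mathbb C^m$ be a bounded pseudoconvex Hartogs domain with balanced fibers over a bounded pseudoconvex domain $D$. Then $G_D$ satisfies $(*)$ and $(**)$ at every boundary point which does not lie over $S(D)$.*

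*Proof.* At points over $D$ this is proved in [Jar-Pfl-Zwo], in Theorem 3.1(i) and in the second part of the proof of Theorem 3.6. That part does not use completeness of the base. Furthermore,
$$0\ge g_{G_D}((x,y),(z,w))\ge g_D(x,z).$$
So every boundary point lying over a pole-regular point of $\partial D$ is pole-regular, and Theorem 4.1 applies. ∎

## 5. Arbitrary bounded domains

We now drop pseudoconvexity and determine all bounded domains for which the conclusion of Theorem 4.1 holds.

**Theorem 5.1.** *For a bounded domain $D\subset\mathbb C^n$ the following are equivalent:*

*(i) $D=G\setminus F$, where $G$ is a bounded pseudoconvex domain and $F$ is a relatively closed pluripolar subset of $G$;*

*(ii) $(4.1)$ holds outside a pluripolar subset of $\partial D$;*

*(iii) $(*)$ holds outside a pluripolar subset of $\partial D$;*

*(iv) $(**)$ holds outside a pluripolar subset of $\partial D$.*

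*Proof.* Assume (i). Closed pluripolar sets are removable for square integrable holomorphic functions (see [Jar-Pfl]). Hence $L^2_h(D)=L^2_h(G)|_D$ and $K_D=K_G|_D$. Since $\partial D\subset\partial G\cup F$, Theorem 4.1 gives (4.1) outside $S(G)\cup F$. This proves (ii). As before, (ii) implies (iii) and (iv).

Assume (iii) or (iv), and let $Z\subset\partial D$ be the corresponding pluripolar exceptional set. We refine the continuation argument of [Bre].

Let $p:X\to\mathbb C^n$ be the envelope of holomorphy of $D$ (see [Jar-Pfl]). It is a connected Stein Riemann domain, and $p(X)$ is bounded. We regard $D$ as an open subset of $X$ on which $p$ is the identity. Extension of functions is a continuous map $\mathcal O(D)\to\mathcal O(X)$. Thus, for an orthonormal basis $(f_j)$ of $L^2_h(D)$, the series $\sum|f_j|^2$ converges to a smooth function on $X$. This function is positive because $1\in L^2_h(D)$. So $K_D$ and $\beta_D$ extend continuously to $X$.

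Let $V\Subset X$ be an open set which meets $D$ and which $p$ maps biholomorphically onto a ball. We use $p$ as a coordinate on $V$. There is a constant $C$ such that $K_D\le C$ and $\beta_D(z;Y)\le C\|Y\|$ on $V\cap D$. We first note the following.

(5.1) *If $x\in V\setminus D$ is the limit of a $b_D$-Cauchy sequence in $V\cap D$, then $p(x)\in Z$.*

Indeed, $p(x)\in\overline D$. If $p(x)$ belonged to $D$, the sequence would converge in $X$ to that point of $D$, contrary to $x\notin D$. So $p(x)\in\partial D$, and both $(*)$ and $(**)$ fail at $p(x)$.

Fix $x_0\in V\cap D$. If a segment $[x_0,y]\subset V$ leaves $D$, then (5.1) applies to its first point outside $D$. The set $Z$ has zero $(2n-1)$-dimensional Hausdorff measure, so almost every ray from $p(x_0)$ misses it. Therefore $[x_0,y]\subset D$ for almost every $y\in V$. It follows that $V\cap D$ is dense in $V$. By continuity of $b_D$, it also follows that
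$$b_D(x_0,y)\le C\|p(x_0)-p(y)\|\qquad\text{for all }x_0,y\in V\cap D.$$
Hence every point of $V\setminus D$ is the limit of a $b_D$-Cauchy sequence, and (5.1) gives $p(V\setminus D)\subset Z$.

In particular, the closure of $D$ in $X$ is open. So $D$ is dense in $X$ and $p(X\setminus D)\subset Z$.

Finally, $p$ is injective. Otherwise two disjoint open sets $V,V'\subset X$ would be mapped homeomorphically onto the same ball. The dense open subsets $p(V\cap D)$ and $p(V'\cap D)$ of this ball would meet, which is impossible because $p$ is injective on $D$. Thus $G=p(X)$ is a bounded pseudoconvex domain and $G\setminus D\subset Z$. This is (i). ∎

**Remark 5.2.** In (iii) the limit cannot be replaced by the upper limit. In [Nik-Pfl-Tho-Zwo] there is a bounded non-pseudoconvex domain in $\mathbb C^2$ whose Bergman kernel is unbounded near every boundary point. It is not of the form (i), because unboundedness of the kernel would force $F=\emptyset$.

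## 6. Examples

The first example shows that the exceptional set can be neither omitted nor taken to be analytic.

**Example 6.1.** Let $F\subset E$ be an uncountable compact polar set, and let $D=(E\setminus F)\times E^{n-1}$. This domain is pseudoconvex, and its Bergman kernel and metric are the restrictions of those of $E^n$. By the proof of Theorem 5.1, both $(*)$ and $(**)$ fail at every point of $F\times E^{n-1}$. This set is not contained in a countable union of proper analytic sets.

Exceptional points also occur for fat domains. If $G$ is the Zalcman type domain of Proposition 5.4 in [Jar-Pfl-Zwo], then $G\times E^{n-1}$ has neither property along $\{0\}\times E^{n-1}$.

The second example shows that Kellogg's theorem is false for plurisubharmonic barriers. The domain is the non-fat Hartogs domain of Remark 3.7 in [Jar-Pfl-Zwo].

**Example 6.2.** Let $(a_j)$ be dense in $E$. Choose $\alpha_j>0$ so that
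$$u(z)=\sum_j\alpha_j\log\frac{|z-a_j|}{2}$$
is not identically $-\infty$, and put
$$D=\{(z,w)\in E\times\mathbb C:|w|<\exp(-e^{u(z)})\}.$$
This domain is pseudoconvex. It lies between $E\times e^{-1}E$ and $E^2$, and it contains all the discs $\{a_j\}\times E$. Hence $E^2\setminus D\subset\partial D$. This set has positive Lebesgue measure because $u>-\infty$ almost everywhere.

Let $\psi<0$ be plurisubharmonic on $D$, and let $(z^0,w^0)\in E^2\setminus D$. Then $\frac13<|w^0|<1$. Choose $r$ with $|z^0|<r<1$, and choose $c>0$ with $\psi\le-c$ on the compact set $r\overline E\times\frac13\overline E\subset D$. The maximum principle on $\{a_j\}\times E$ gives
$$\psi(a_j,w^0)\le c\,\frac{\log|w^0|}{\log3}<0\qquad\text{whenever }|a_j|\le r.$$
So no negative plurisubharmonic function tends to $0$ at any point of $E^2\setminus D$. In particular, Theorem 3.1 fails on a set of positive measure if the two variables of the Green function are interchanged.

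**Remark 6.3.** Our results bound the size of the exceptional set but do not identify its points. A pointwise criterion for $(*)$ or $(**)$ in dimension $n\ge2$, comparable to the test for $(*)$ in the plane given in [Zwo 3], is not obtained here.
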